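\documentclass[10pt]{article}
\usepackage[a4paper,text={16cm,23cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\X}{\mathbf X}
\newcommand{\I}{\mathbf I}
\newcommand{\Law}{\mathscr L}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Short Proofs of the Limit Theorems for\\Freezing Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{.85\textwidth}
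\textbf{Abstract:} A freezing Markov chain moves on a finite set, with jump probabilities of decreasing order $p_n$ at time $n$. Bouguet and Cloez described the limits of its empirical measure by stochastic approximation. We give short, self-contained proofs of their three limit theorems. When $p_n\sim a/n$, a telescoping sum compares the chain with a stationary chain observed at the times $\log n$. This gives the limit law, and a Wasserstein rate with the optimal exponent. When $np_n\to+\infty$, summation by parts leads to the laws of large numbers and to the central limit theorem. Three clauses of the original statements have to be corrected, as two-state examples show.

\tableofcontents
\vspace{2ex}

\noindent\textbf{Keywords:} Inhomogeneous Markov chain; Empirical measure; Piecewise-deterministic Markov process; Wasserstein distance; Martingale

\noindent\textbf{MSC 2020:} 60J10; 60J25; 60F05
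\end{minipage}\end{center}

\section{Introduction}
\label{sec:intro}

Consider a Markov chain $(i_n)_{n\geq1}$ on $\{1,\dots,D\}$ whose transition matrix at time $n$ is
\[P_n=\Id+p_n(q+r_n).\]
Here $q$ is an irreducible generator with invariant law $\nu^\top$, the sequence $(p_n)$ decreases, and the perturbation $r_n$ vanishes at infinity. Such a chain is called \emph{freezing}, and is a simple model of simulated annealing. Let $x_n$ be the vector of the proportions of time spent in each state up to time $n$. The chain makes about $np_n$ jumps between the times $n/2$ and $n$, and this number decides the behavior of $x_n$. In the \emph{standard} setting $np_n\to+\infty$, the vector $x_n$ converges to $\nu$. In the \emph{non-standard} setting $np_n\to a\in(0,+\infty)$, it stays random in the limit.

The failure of the law of large numbers at speed $a/n$ was observed by Gantert \cite{Gan90}. The limit theorems have since been approached in several ways.
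\begin{itemize}
\item Dietz and Sethuraman \cite{DS07} treat $p_n=n^{-\theta}$ and $r_n=0$ when all the jump rates are positive. For $\theta=1$ they compute the limit of every moment. Engl\"ander and Volkov \cite{EV18} also use moments, for two symmetric states, and obtain a central limit theorem when $\theta<1$.
\item Bouguet and Cloez \cite{BC18} treat general $p_n$, $q$ and $r_n$, with rates of convergence. They identify the non-standard limit as the stationary law of a piecewise-deterministic process. Their proofs rest on the theory of asymptotic pseudotrajectories \cite{Ben99,BBC17} and on an adaptation of the SDE method of \cite{Duf96}.
\item Dietz, Lippitt and Sethuraman \cite{DLS19} treat $p_n=1/n$ and $r_n=0$ on countable spaces. They pass to the limit in the sojourn lengths, read backwards in time, and obtain a stick-breaking form of the limit; see also \cite{LST21}.
\item Engl\"ander, Volkov and Wang \cite{EVW20} prove scaling limits in both settings for two symmetric states, using a martingale approximation in the standard one. Bena\"im, Bravo and Faure \cite{BBF26} prove almost sure convergence for related chains with rare transitions, through spectral gap estimates and stochastic approximation.
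\end{itemize}

This article gives direct proofs of the main results of \cite{BC18}, which are Theorems~2.9, 2.11 and 2.12 there.\footnote{All statements and numbers quoted from \cite{BC18} refer to the arXiv version of May 2017.} Each setting takes one elementary lemma. No auxiliary limit theorem, tightness argument or method of moments is involved. Apart from basic facts on finite Markov chains and characteristic functions, we only use the convergence of $L^2$-bounded martingales and Kronecker's lemma.

In the non-standard setting, we start from the limit. If $(\I_t)_{t\in\R}$ is the stationary chain with generator $aq$, then the law $\pi$ of
\begin{equation}
\left(\frac1n\int_0^n e_{\I_{\log u}}\,du,\ \I_{\log n}\right)
\label{eq:pi}
\end{equation}
does not depend on $n$, where $(e_i)$ is the canonical basis of $\R^D$. Now $(\I_{\log n})_{n\geq1}$ is itself a freezing chain, and the integral is almost its empirical measure. It remains to compare two chains with close transition matrices, which Lemma~\ref{lem:comparison} does by erasing their past one step at a time. In the standard setting, we work with the sum $n(x_n-\nu)$ and never write a recursion for $x_n$. Since $1/p_n$ is monotone, a summation by parts shows that this sum is a martingale up to a deterministically bounded error (Lemma~\ref{lem:martingale}).

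Several ingredients are borrowed. The logarithmic clock and the Poisson equation are used in \cite{BC18}, and so are our martingale increments, with other weights. Cutting the integral in \eqref{eq:pi} at the jump times gives the stick-breaking measure of \cite{DLS19}; for two symmetric states, the integral corresponds to the zigzag process of \cite{EVW20}. Lemma~\ref{lem:comparison} is an elementary substitute for Goldstein's maximal coupling \cite{Gol79}, and \eqref{eq:duhamel} is the usual identity of perturbation theory (see e.g.\ \cite{RS18}). Martingale approximation goes back to Gordin \cite{Gor69} and was applied to inhomogeneous chains in \cite{SV05}. Our central limit theorem ends with the classical characteristic function argument for martingales \cite{Bro71}, which we write out.

Three clauses of \cite{BC18} are false as printed. The non-standard rate needs a hypothesis on $np_n-a$, one exponent in the almost sure rate must be halved, and a sign must be changed in the limit covariance. We prove the corrected clauses, and all the other assertions of the three theorems under the same or weaker hypotheses. The non-standard rate comes out better, and in a stronger distance.

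Section~\ref{sec:results} contains the statements. Section~\ref{sec:zigzag} describes the law $\pi$, and Section~\ref{sec:example} shows on two states that the corrections are necessary. The theorems are proved in Section~\ref{sec:proofs}, which depends on neither of these two sections.

\section{Freezing Markov chains}
\label{sec:results}

\subsection{Notation}

\begin{itemize}
\item We take $D\geq2$. The $\ell^1$ norm of a vector, or of a signed measure on a finite set, is $|\cdot|$. Measures on $\{1,\dots,D\}$ are row vectors. For a matrix, $\|P\|=\max_i\sum_j|P(i,j)|$, so that $|\mu P|\leq|\mu|\,\|P\|$. For a column vector, $x^{\otimes2}=xx^\top$.
\item $\triangle$ is the simplex of probability vectors of $\R^D$. The compact space $E=\triangle\times\{1,\dots,D\}$ carries the distance $|x-x'|+\mathbf 1_{i\neq i'}$.
\item $\Law(Z)$ is the law of $Z$. The Wasserstein distance $W(\mu,\mu')$ is the supremum of $|\mu(f)-\mu'(f)|$ over the $1$-Lipschitz functions $f$ on $E$. It metrizes convergence in distribution.
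\item $C$ is a deterministic constant which may change from line to line and never depends on the time indices. The bounds written with $O$ and $o$ are deterministic too.
\end{itemize}

\subsection{Assumptions and main results}

Let $P_n(i,j)=\P(i_{n+1}=j\mid i_n=i)$. The law of $i_1$ is arbitrary.

\begin{assumption}[Freezing speed]
\label{ass:freezing}
We have $P_n=\Id+p_n(q+r_n)$, where $q$ is an irreducible Markov generator, the matrices $r_n$ have zero row sums and tend to $0$, and $(p_n)$ is nonincreasing, with limit $p\in[0,1]$ and $\sum_np_n=+\infty$.
\end{assumption}

Let $\nu\in\triangle$ be the solution of $\nu^\top q=0$, and set
\[x_n=\frac1n\sum_{k=1}^ne_{i_k},\qquad y_n=\sqrt{np_n}\,(x_n-\nu),\qquad R_n=\max_i\sum_{j\neq i}|r_n(i,j)|.\]
By the Perron--Frobenius theorem, $0$ is a simple eigenvalue of $q$ and the other eigenvalues $z$ have negative real part. The spectral gap $\rho$ is the smallest of the numbers $-\operatorname{Re}z$. For each $b<\rho$, we thus have
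\begin{equation}
|\eta\,\e^{tq}|\leq C\e^{-bt}|\eta|\qquad\text{for all $t\geq0$ and all row vectors $\eta$ with zero sum.}
\label{eq:gap}
\end{equation}
In particular, we can define $h_i\in\R^D$ by $h_i^\top=\int_0^{+\infty}(e_i^\top\e^{tq}-\nu^\top)\,dt$. Integrating $\frac d{dt}\e^{tq}=q\e^{tq}$ gives the Poisson equation
\begin{equation}
\sum_{j\neq i}q(i,j)(h_j-h_i)=\nu-e_i.
\label{eq:poisson}
\end{equation}

\begin{assumption}[Non-standard setting]
\label{ass:nonstandard}
We have $np_n\to a$ for some $a\in(0,+\infty)$.
\end{assumption}

\begin{assumption}[Standard setting]
\label{ass:standard}
\leavevmode
\begin{enumerate}[i)]
\item We have $np_n\to+\infty$.
\item We have $p_{n+1}/p_n=1+\Upsilon/n+o(1/n)$ for some real $\Upsilon$, and $R_n\sqrt{np_n}\to0$.
\end{enumerate}
\end{assumption}

Since $(p_n)$ is nonincreasing, $\Upsilon\leq0$. The condition $R_n\sqrt{n/p_n}\to0$ of \cite{BC18} implies ours, because $(p_n)$ is bounded.

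\begin{theorem}[Non-standard fluctuations]
\label{thm:nonstandard}
Let Assumptions~\ref{ass:freezing} and \ref{ass:nonstandard} hold. Then $(x_n,i_n)$ converges in distribution to the law $\pi$ of \eqref{eq:pi}, which is described further in Proposition~\ref{prop:pi}.

If in addition $|np_n-a|+R_n=O(n^{-\theta})$ for some $\theta\in(0,1]$, then, for every $v<\min(\theta,a\rho)$,
\[W\big(\Law(x_n,i_n),\pi\big)\leq Cn^{-v}.\]
\end{theorem}

As in \cite{BC18}, let $\gamma_n=1/n$ and measure the decay of a nonnegative sequence $(\epsilon_n)$ by
\[\lambda(\gamma,\epsilon)=-\limsup_{n\to+\infty}\frac{\log\max(\gamma_n,\epsilon_n)}{\log n}.\]
We write $\gamma/p$ for the sequence $(\gamma_n/p_n)$.

\begin{theorem}[Laws of large numbers]
\label{thm:lln}
Let Assumptions~\ref{ass:freezing} and \ref{ass:standard}.i) hold. Then $x_n\to\nu$ in $L^1$, hence in probability. The convergence is almost sure if $\sum_n(n^2p_n)^{-1}<+\infty$.

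If $\ell=\min\big(\frac12\lambda(\gamma,\gamma/p),\lambda(\gamma,R)\big)$ is positive, then $n^v|x_n-\nu|\to0$ almost surely for every $v<\ell$.
\end{theorem}

\begin{theorem}[Standard fluctuations]
\label{thm:clt}
Let Assumptions~\ref{ass:freezing} and \ref{ass:standard} hold. Then $y_n$ converges in distribution to $\mathscr N(0,\Sigma)$, where
\begin{equation}
\Sigma=\frac1{1-\Upsilon}\sum_{i=1}^D\nu_i\Gamma(i),\qquad
\Gamma(i)=\sum_{j\neq i}q(i,j)(h_j-h_i)^{\otimes2}-p\,(\nu-e_i)^{\otimes2}.
\label{eq:sigma}
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \cite{BC18}]
\label{rk:comparison}
\leavevmode
\begin{enumerate}[a)]
\item Theorem~2.9 of \cite{BC18} assumes $|r_n(i,j)|\leq An^{-\theta}$ for $i\neq j$, with $A\geq1$. It gives the exponents below $(1+A/\theta+1/(a\rho))^{-1}$, a number smaller than $\min(\theta,a\rho)$. Its distance $d_{\mathscr F}$ is defined by smooth test functions which, like their first derivatives, are bounded by $1$. Hence $d_{\mathscr F}\leq2W$. Reading the spectral gap as $1-\max|1+z|$ would only lower it.

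That theorem puts no rate on $np_n-a$. It is correct under the normalization $p_n=a/n$, which can always be reached by changing $r_n$, and it then follows from Theorem~\ref{thm:nonstandard}. For a general $p_n\sim a/n$, no polynomial rate holds.
\item Theorem~2.11 of \cite{BC18} defines $\ell$ without the factor $\frac12$. This contradicts the central limit theorem.
\item Theorem~2.12 of \cite{BC18} has $1+\Upsilon$ in place of $1-\Upsilon$. That formula is right if $\Upsilon$ is defined from $p_n/p_{n+1}$ instead of $p_{n+1}/p_n$.
\end{enumerate}
Counterexamples to the three printed clauses are given in Section~\ref{sec:example}.
\end{remark}

\section{The auxiliary Markov process}
\label{sec:zigzag}

We check here that $\pi$ is the law found in \cite[Propositions~3.1 and 3.4]{BC18}. The \emph{exponential zig-zag process} of that article is the Markov process on $E$ with generator
\[\mathcal L_{\mathrm Z}f(x,i)=(e_i-x)\cdot\nabla_xf(x,i)+a\sum_{j=1}^Dq(i,j)f(x,j).\]
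Its second component is a chain with generator $aq$, and its first component follows $\dot x=e_i-x$ while the second equals $i$. Below, $dx$ is the $(D-1)$-dimensional Lebesgue measure on $\triangle$.

\begin{proposition}[Characterization of $\pi$]
\label{prop:pi}
The law $\pi$ is the only stationary distribution of the exponential zig-zag process. It has the form $\sum_i\nu_i\varphi(x,i)dx\otimes\delta_i$, and, in the sense of distributions on the relative interior of $\triangle$,
\begin{equation}
(D-1)\varphi(x,i)+(x-e_i)\cdot\nabla_x\varphi(x,i)+a\sum_{j=1}^D\frac{\nu_j}{\nu_i}q(j,i)\varphi(x,j)=0.
\label{eq:pde}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:pi}]
Let $\X_t=\int_{-\infty}^t\e^{s-t}e_{\I_s}\,ds$. Then $\dot\X=e_{\I}-\X$, so $(\X,\I)$ is an exponential zig-zag process, and it is stationary because $\I$ is. Its value at time $\log n$ is \eqref{eq:pi}, by the substitution $u=\e^s$. Start a second process from any stationary law. Let the two discrete components move independently until their meeting time $T$, which is almost surely finite, and together afterwards. For $t\geq T$ the two processes are within distance $2\e^{T-t}$, so the two stationary laws coincide.

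Next, condition on $\X_0$ and on the successive states $s_0,\dots,s_N$ of $\I$ during $[0,t]$. The jump times $(T_1,\dots,T_N)$ then have a density, and
\[\e^t\X_t=\X_0-e_{s_0}+\e^te_{s_N}+\sum_{k=1}^N\e^{T_k}(e_{s_{k-1}}-e_{s_k}).\]
If every state has been visited, the vectors $e_{s_{k-1}}-e_{s_k}$ span the hyperplane parallel to $\triangle$, so $\X_t$ has a conditional density. This happens with probability tending to $1$ as $t\to+\infty$, hence $\pi$ has no singular part.

Finally, stationarity gives $\pi(\mathcal L_{\mathrm Z}f)=0$ for $f(x,j)=\psi(x)\mathbf 1_{j=i}$, where $\psi$ is smooth and compactly supported in the relative interior of $\triangle$. This is the weak form of \eqref{eq:pde}, since the field $x-e_i$ is tangent to $\triangle$ and has divergence $D-1$ there.
\end{proof}

\section{Complete graph on two states}
\label{sec:example}

Take $D=2$, $q(1,2)=q(2,1)=\frac12$, $r_n=0$ and $i_1=1$. This is the coin of \cite{EV18}, turned over with probability $p_n/2$. Here $\rho=1$ and $h_2-h_1=e_2-e_1$. Let $\sigma_n=3-2i_n\in\{-1,1\}$ and $z_n=\frac1n\sum_{k\leq n}\sigma_k$, which is the difference of the two coordinates of $x_n$. We have $\E[\sigma_{n+1}\mid i_1,\dots,i_n]=(1-p_n)\sigma_n$.

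\begin{remark}[The non-standard rate]
Let $np_n\to1$ and $\beta_n=\E[z_n\sigma_n]$. This is the expectation of a polynomial in $(x_n,i_n)$, so any rate for $W$ or $d_{\mathscr F}$ passes to $\beta_n$. Summing the relations $(k+1)\beta_{k+1}=k(1-p_k)\beta_k+1$, with $\beta_1=1$, gives
\[\beta_n+\frac1n\sum_{k<n}kp_k\beta_k=1.\]
If $\beta_n=\beta+O(n^{-v})$ with $0<v<1$, it follows that $\beta=\frac12$ and that $\frac1n\sum_{k<n}kp_k=1+O(n^{-v})$. Take $p_1=p_2=1$. If $np_n=1+1/\log n$ for $n\geq3$, the last estimate fails for every $v>0$, although $r_n=0$. If $np_n=1+n^{-\theta}$ for $n\geq3$, with $\theta<1$, it fails for every $v>\theta$.

If instead $p_n=a/n$ with $a<1$, then $\E[\sigma_n]=\prod_{k<n}(1-a/k)$ is of exact order $n^{-a\rho}$. Thus neither $\theta$ nor $a\rho$ can be increased in Theorem~\ref{thm:nonstandard}.
\end{remark}

\begin{remark}[The almost sure rate and the covariance]
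Let $p_n=n^{-\theta}$ with $0\leq\theta<1$. Then $\Upsilon=-\theta$, $\lambda(\gamma,\gamma/p)=1-\theta$ and $\lambda(\gamma,R)=1$. By Theorem~\ref{thm:clt},
\[n^{(1-\theta)/2}z_n\longrightarrow\mathscr N\left(0,\frac{2-p}{1+\theta}\right)\quad\text{in distribution}.\]
So $n^v|x_n-\nu|$ cannot be almost surely bounded when $v>(1-\theta)/2$, and the factor $\frac12$ in Theorem~\ref{thm:lln} is needed. For $\theta=0$ this is the familiar behavior of independent fair coin tosses. For $\theta>0$, the variance $2/(1+\theta)$ agrees with \cite[Theorem~A(iii)]{EVW20}, whereas the factor $(1+\Upsilon)^{-1}$ would give $2/(1-\theta)$.
\end{remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Comparison of two chains in the non-standard setting}
\label{sec:proofNS}

\begin{lemma}[Comparison of empirical measures]
\label{lem:comparison}
Let $(i_n)$ and $(j_n)$ be any two Markov chains on $\{1,\dots,D\}$, with transition matrices $P_n$ and $Q_n$ and empirical measures $x_n$ and $\widetilde x_n$. Let $d_n=|\Law(i_n)-\Law(j_n)|$. Then
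\[W\big(\Law(x_n,i_n),\Law(\widetilde x_n,j_n)\big)\leq d_n+\frac2n\sum_{k=1}^n\big(d_k+k\|P_k-Q_k\|\big).\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Let $d_{m,n}=|\Law(i_m,\dots,i_n)-\Law(j_m,\dots,j_n)|$. By the Markov property and the triangle inequality, $d_{m,k+1}\leq d_{m,k}+\|P_k-Q_k\|$, so
\begin{equation}
d_{m,n}\leq d_m+\sum_{k=m}^{n-1}\|P_k-Q_k\|.
\label{eq:blocks}
\end{equation}
Let $f$ be $1$-Lipschitz on $E$, and subtract a constant so that $f(\nu,1)=0$. For a path $s=(s_1,\dots,s_n)$ and $1\leq m\leq n+1$, replace the first $m-1$ terms of the empirical measure by $\nu$:
\[F_m(s)=f\left(\frac{m-1}n\,\nu+\frac1n\sum_{k=m}^ne_{s_k},\ s_n\right),\qquad\text{so that}\quad F_1=F_{n+1}+\sum_{m=1}^n(F_m-F_{m+1}).\]
The function $F_{n+1}$ depends only on $s_n$ and is bounded by $1$. The function $F_m-F_{m+1}$ depends only on $(s_m,\dots,s_n)$ and is bounded by $2/n$. Therefore
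\[\big|\E f(x_n,i_n)-\E f(\widetilde x_n,j_n)\big|\leq d_n+\frac2n\sum_{m=1}^nd_{m,n}.\]
When \eqref{eq:blocks} is summed over $m$, the term $\|P_k-Q_k\|$ appears at most $k$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstandard}]
Let $\epsilon_k=1/k+|kp_k-a|+R_k$, which tends to $0$. We apply Lemma~\ref{lem:comparison} with $j_k=\I_{\log k}$. This chain has law $\nu^\top$ at all times, and its transition matrices are
\[Q_k=\e^{aq\log(1+1/k)}=\Id+\frac{aq}k+O(k^{-2}),\qquad\text{so that}\quad k\|P_k-Q_k\|\leq C\epsilon_k.\]
The distance between $(\widetilde x_n,j_n)$ and the pair \eqref{eq:pi}, whose law is $\pi$, is at most $G_n/n$, where
\[G_n=\int_0^n\big|e_{\I_{\log u}}-e_{\I_{\log\lceil u\rceil}}\big|\,du.\]
For $k\geq2$, the chain $\I$ jumps between $\log(k-1)$ and $\log k$ with probability at most $C/k$. Hence $\E G_n\leq C\sum_{k\leq n}1/k$, and the lemma gives
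\begin{equation}
W\big(\Law(x_n,i_n),\pi\big)\leq d_n+\frac Cn\sum_{k=1}^n(d_k+\epsilon_k).
\label{eq:main}
\end{equation}

It remains to bound $d_n=|\mu_n-\nu^\top|$, where $\mu_n=\Law(i_n)$. Iterating the relation $\mu_{k+1}-\nu^\top=(\mu_k-\nu^\top)Q_k+\mu_k(P_k-Q_k)$, we get
\begin{equation}
\mu_n-\nu^\top=(\mu_1-\nu^\top)\,\e^{aq\log n}+\sum_{k=1}^{n-1}\mu_k(P_k-Q_k)\,\e^{aq\log(n/(k+1))}.
\label{eq:duhamel}
\end{equation}
Each exponential acts on a vector with zero sum. By \eqref{eq:gap}, and since $\epsilon_1\geq1$, for every $b\in(0,a\rho)$,
\[d_n\leq Cn^{-b}\sum_{k=1}^nk^{b-1}\epsilon_k.\]
As $\epsilon_k\to0$, we have $d_n\to0$, and the right-hand side of \eqref{eq:main} tends to $0$.

For the rate, let $0<v<\min(\theta,a\rho)$ and take $b\in(v,a\rho)$. Then $\epsilon_k=O(k^{-v})$, so $d_n=O(n^{-v})$. Since $v<1$, the right-hand side of \eqref{eq:main} is $O(n^{-v})$ as well.
\end{proof}

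\subsection{Summation by parts in the standard setting}
\label{sec:proofS}

If $0\leq w_1\leq\dots\leq w_n$ and $u_0,\dots,u_n$ belong to a normed space, then
\begin{equation}
\left\|\sum_{k=1}^nw_k(u_k-u_{k-1})\right\|=\left\|w_nu_n-w_1u_0-\sum_{k=1}^{n-1}(w_{k+1}-w_k)u_k\right\|\leq2w_n\max_{0\leq k\leq n}\|u_k\|.
\label{eq:abel}
\end{equation}
Write $\E_k$ for the conditional expectation given $i_1,\dots,i_k$, and set
\[S_n=\sum_{k=1}^n(e_{i_k}-\nu),\qquad H_k=\frac{h_{i_{k+1}}-h_{i_k}}{p_k},\qquad\Delta_k=H_k-\E_kH_k,\qquad M_n=\sum_{k=1}^n\Delta_k.\]
Thus $S_n=n(x_n-\nu)$, and $(M_n)$ is a martingale whose increments satisfy $|\Delta_k|\leq C/p_k$.

\begin{lemma}[Martingale approximation]
\label{lem:martingale}
Under Assumption~\ref{ass:freezing}, with $\Gamma$ as in \eqref{eq:sigma},
\[|S_n-M_n|\leq\frac C{p_n}+C\sum_{k=1}^nR_k,\qquad\E_k\big[\Delta_k^{\otimes2}\big]=\frac{\Gamma(i_k)+o(1)}{p_k}.\]
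\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:martingale}]
By \eqref{eq:poisson},
\[\E_kH_k=\sum_{j\neq i_k}(q+r_k)(i_k,j)(h_j-h_{i_k})=\nu-e_{i_k}+O(R_k).\]
So $e_{i_k}-\nu=\Delta_k-H_k+O(R_k)$. The first claim follows, because $|\sum_{k\leq n}H_k|\leq C/p_n$ by \eqref{eq:abel}. For the second,
\[p_k\E_k\big[\Delta_k^{\otimes2}\big]=\sum_{j\neq i_k}(q+r_k)(i_k,j)(h_j-h_{i_k})^{\otimes2}-p_k(\E_kH_k)^{\otimes2}=\Gamma(i_k)+o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Martingale increments are orthogonal, so $\E|M_n|^2\leq C\sum_{k\leq n}1/p_k\leq Cn/p_n$. By Lemma~\ref{lem:martingale},
\[\E|x_n-\nu|\leq\frac C{\sqrt{np_n}}+\frac C{np_n}+\frac Cn\sum_{k=1}^nR_k\longrightarrow0.\]

For the two almost sure statements, suppose that $v\in[0,\frac12)$ satisfies
\begin{equation}
\sum_{k\geq1}\frac{k^{2v-2}}{p_k}<+\infty,\qquad R_k=o(k^{-v}).
\label{eq:v}
\end{equation}
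For $v=0$, this is the hypothesis $\sum_k(k^2p_k)^{-1}<+\infty$. It also holds for $0<v<\ell$, since then $(kp_k)^{-1}=O(k^{-2v'})$ and $R_k=O(k^{-v'})$ for any $v'\in(v,\ell)$.

Under \eqref{eq:v}, the martingale $\sum_{k\leq n}k^{v-1}\Delta_k$ is bounded in $L^2$, so it converges almost surely. Kronecker's lemma gives $n^{v-1}M_n\to0$ almost surely. Moreover $n^{v-1}\sum_{k\leq n}R_k\to0$, and
\[\frac{n^{v-1}}{p_n}\leq\frac{n^{2v-1}}{p_n}\leq\sum_{k\geq n}\frac{k^{2v-2}}{p_k}\longrightarrow0.\]
By Lemma~\ref{lem:martingale}, $n^v(x_n-\nu)=n^{v-1}S_n\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $c_n=\sqrt{p_n/n}$, so that $y_n=c_nS_n$. Since $\sqrt{p_k}R_k=o(k^{-1/2})$, Lemma~\ref{lem:martingale} gives
\begin{equation}
c_n\max_{k\leq n}|S_k-M_k|\leq\frac C{\sqrt{np_n}}+\frac C{\sqrt n}\sum_{k=1}^n\sqrt{p_k}\,R_k\longrightarrow0.
\label{eq:remainder}
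\end{equation}
It is therefore enough to study $c_nM_n$.

We first find the limit of its bracket. For $k\leq n$, the weights $w_k=c_n^2/p_k$ are nondecreasing in $k$ and at most $1/n$. In particular $\sum_{k\leq n}w_k\zeta_k\to0$ whenever $\zeta_k\to0$. By Assumption~\ref{ass:standard}.ii),
\[\frac k{p_k}-\frac{k-1}{p_{k-1}}=\frac{1-\Upsilon+o(1)}{p_k}.\]
Summing over $k$ and multiplying by $c_n^2$, we get $\sum_{k\leq n}w_k\to(1-\Upsilon)^{-1}$. By \eqref{eq:abel} in $L^1$ and Theorem~\ref{thm:lln},
\[\E\left|\sum_{k=1}^nw_k(e_{i_k}-\nu)\right|\leq\frac2n\max_{k\leq n}\E|S_k|\longrightarrow0.\]
Hence $\sum_{k\leq n}w_k\mathbf 1_{i_k=i}\to\nu_i/(1-\Upsilon)$ in $L^1$ for each state $i$, and Lemma~\ref{lem:martingale} yields
\begin{equation}
c_n^2\sum_{k=1}^n\E_k\big[\Delta_k^{\otimes2}\big]=\sum_{k=1}^nw_k\big(\Gamma(i_k)+o(1)\big)\longrightarrow\Sigma\quad\text{in }L^1.
\label{eq:bracket}
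\end{equation}

Now fix $\xi\in\R^D$. For $k\leq n$, let $Z_k=c_n\,\xi\cdot\Delta_k$ and $V_k=\E_k[Z_k^2]$. We have $\E_kZ_k=0$, $|Z_k|\leq C/\sqrt{np_n}$ and $V_k\leq C/n$. By Taylor's formula, uniformly in $k\leq n$,
\[\E_k\big[\e^{\ii Z_k+V_k/2}\big]=\e^{V_k/2}\left(1-\frac{V_k}2+O\Big(\frac1{n\sqrt{np_n}}\Big)\right)=1+o\Big(\frac1n\Big).\]
The products $U_k=\prod_{l\leq k}\e^{\ii Z_l+V_l/2}$, with $U_0=1$, are bounded by a constant. So $\E U_k-\E U_{k-1}=o(1/n)$ uniformly in $k\leq n$, and $\E U_n\to1$. The sum $\sum_{k\leq n}V_k$ is bounded and tends to $\xi^\top\Sigma\xi$ in $L^1$, by \eqref{eq:bracket}. We may thus replace it by its limit in $\E U_n$, and obtain
\[\E\big[\e^{\ii c_n\xi\cdot M_n}\big]\longrightarrow\e^{-\xi^\top\Sigma\xi/2}.\qedhere\]
\end{proof}

\subsection{Functional convergence}

The three theorems are now proved. Bouguet and Cloez point out that their method also gives convergence of processes. The estimates above do too.

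\begin{proposition}[Convergence of the processes]
\label{prop:functional}
The following limits hold in distribution, as $n\to+\infty$, in the Skorokhod space of paths indexed by $u\in[1,+\infty)$.
\begin{enumerate}[i)]
\item Under Assumptions~\ref{ass:freezing} and \ref{ass:nonstandard}, $(x_{\lfloor nu\rfloor},i_{\lfloor nu\rfloor})\to(\X_{\log u},\I_{\log u})$, where $(\X,\I)$ is the stationary exponential zig-zag process.
\item Under Assumptions~\ref{ass:freezing} and \ref{ass:standard}, $y_{\lfloor nu\rfloor}\to u^{-\kappa/2}B_{u^\kappa}$, where $\kappa=1-\Upsilon$ and $B$ is a Brownian motion with covariance $\Sigma$. In the time $\log u$, this is a stationary Ornstein--Uhlenbeck process.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:functional}]
i) Fix an integer $K\geq2$ and let $m=\lceil n/K\rceil$. In the notation of Section~\ref{sec:proofNS}, \eqref{eq:blocks} gives $d_{m,Kn}\to0$. We can thus couple the chains so that, with probability tending to $1$, $i_k=j_k$ for all $m\leq k\leq Kn$. On this event, $|x_k-\X_{\log k}|\leq2/K+G_{Kn}/n$ for all $n\leq k\leq Kn$, and $\E G_{Kn}/n\to0$. By stationarity, $u\mapsto(\X,\I)_{\log\lfloor nu\rfloor}$ has the law of $u\mapsto(\X,\I)_{\log(\lfloor nu\rfloor/n)}$, which converges almost surely to $u\mapsto(\X,\I)_{\log u}$ in the Skorokhod topology. Since $K$ is arbitrary, the claim follows.

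ii) We use the martingale invariance principle \cite[Chapter~7, Theorem~1.4]{EK86}, in the following form. Consider martingales started at $0$, whose jumps on each compact interval are bounded by constants tending to $0$. If their predictable brackets converge in probability, at each time, to a continuous deterministic function, then they converge in distribution to the continuous Gaussian martingale with that bracket.

Assumption~\ref{ass:standard}.ii) gives $c_{\lfloor nu\rfloor}/c_n\to u^{-\kappa/2}$, locally uniformly in $u>0$. So the jumps of $(c_nM_{\lfloor nu\rfloor})_{u\geq0}$ on $[0,K]$ are at most $Cc_n/p_{Kn}\to0$, and its bracket tends to $u^\kappa\Sigma$ by \eqref{eq:bracket}. This martingale thus converges to $(B_{u^\kappa})_{u\geq0}$. By \eqref{eq:remainder}, so does $(c_nS_{\lfloor nu\rfloor})_{u\geq0}$, and it remains to multiply by $c_{\lfloor nu\rfloor}/c_n$.
\end{proof}

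\end{document}
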